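\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\mo{\mathcal O}
\newcommand\mm{\mathbf m}
\DeclareMathOperator{\lcm}{lcm}
\begin{document}

\title[Calabi-Yau manifolds and cyclotomic fields]
{Modular Calabi-Yau manifolds with an automorphism of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14G10, 11G40, 14M25}
\begin{abstract}
For every cyclotomic field $F\ne\QQ$ and every sufficiently large odd $n$ we construct a Calabi-Yau $n$-fold over $\QQ$ whose middle cohomology is one-dimensional over $F$, and we prove that its $L$-series is automorphic. If at most one odd prime ramifies in $F$, we obtain the corresponding result in even dimension as well.
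\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a Calabi-Yau manifold of dimension $n$, i.e., a projective manifold with trivial canonical bundle and $H^q(\mo_X)=0$ for $0<q<n$. Denote by $T(X)$ the middle cohomology if $n$ is odd, and the orthogonal complement of the algebraic classes in it if $n$ is even. If an automorphism multiplies the canonical form by a primitive $d$-th root of unity $\zeta_d$, then $\dim T(X)\ge\varphi(d)$. In the case of equality $T(X)$ is a line over $\QQ(\zeta_d)$, and one expects its arithmetic to be governed by a single Gr\"ossencharakter.

For $K3$ surfaces only finitely many $d$ are possible. Examples with equality were studied by Vorontsov and Kond\=o \cite{Kondo}, and Livn\'e, Sch\"utt and Yui \cite{LSY} proved their modularity. For related threefolds see \cite{GLY}. If $d\ge5$ is prime, the mirror of the Fermat hypersurface of degree $d$ (\cite{GP}, \cite{GMP}) is an example in the single dimension $d-2$.

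Examples in every dimension are due to Cynk and Hulek \cite[Theorems 3.3 and 4.2]{CH}. For $d=3$ and $d=4$ they resolved a quotient $E^n/\ZZ_d^{n-1}$, where $E$ is an elliptic curve, and obtained a modular Calabi-Yau manifold over $\QQ$ with $\dim T(X)=2$. Burek \cite{Burek} constructed the resolution for $d=6$. There are no other orders $d>2$ for automorphisms of elliptic curves. Later extensions either allow a larger middle cohomology, as in Cynk and Sch\"utt \cite{CS}, or use curves of higher genus and give up the Calabi-Yau condition, as in Flapan and Lang \cite{FL}.

In this paper we remove the restriction on $d$ in odd dimension. Let $\lambda(d)$ be the sum of the prime factors of $d$, counted with multiplicity. We prove in Theorem~\ref{thm:main} that \emph{for every $d\ge5$ and every odd $n\ge4\lambda(d)$ there is a simply connected Calabi-Yau $n$-fold over $\QQ$ with an automorphism as above and with $b_n=\varphi(d)$}. Its other odd Betti numbers vanish, and the $L$-series of its middle cohomology is that of a cusp form on $\mathrm{GL}_{\varphi(d)}$.

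If $d$ has at most one odd prime divisor, in particular if $d$ is a prime power, we obtain more. By Theorem~\ref{thm:two} all large dimensions occur, even or odd, and the entire cohomology apart from $T(X)$ is algebraic. For arbitrary $d$ we can prove this stronger statement only for varieties with terminal singularities (Remark~\ref{rem:open}). So the case of smooth varieties of even dimension and arbitrary $d$ is left open.

Our manifolds are resolutions of cyclic covers of products of projective spaces, which we describe in Section~\ref{sec:cover}. This combines the quotients of Fermat hypersurfaces of Greene and Plesser \cite{GP} with the product construction of \cite{CH}. The difficulty is that the non-faithful characters of the covering group contribute unwanted cohomology. The obvious choice of branching orders which removes it leads to singularities without a crepant resolution, already for $d=30$. In Section~\ref{sec:main} we arrange the branching orders along a tree whose vertices are the primes dividing $d$. Then each unwanted eigenspace either vanishes or lies in even degree, and the singularities can be resolved.

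\section{The cyclic cover construction}
\label{sec:cover}

For a finite family $\mm=(m_i)_{i\in I}$ of positive integers we put
\[
A(u)=\sum_{i\in I}\frac{u_i}{m_i},\qquad N=\{u\in\ZZ^I: A(u)\in\ZZ\},\qquad \sigma=\RR_{\ge0}^I .
\]
For $J\subset I$ let $\sigma_J=\sigma\cap\RR^J$ and $N_J=N\cap\RR^J$. The \emph{generators} of a fan are the primitive lattice vectors on its rays. A subdivision of $\sigma$ is \emph{projective} if it is given by the domains of linearity of a convex piecewise linear function. Our reference for toric geometry is \cite{CLS}.

\begin{definition}
The family $\mm$ is \emph{resolvable} if $\sigma$ has a projective subdivision $\Sigma$ which is unimodular with respect to $N$ and all of whose generators satisfy $A=1$.
\end{definition}

\begin{definition}
A \emph{block} of dimension $k\ge2$ is a family of $k+2$ positive integers whose reciprocals add up to $1$. A \emph{system} is a family $\mm$ with a partition $I=\bigsqcup_b I_b$ into blocks, such that any two blocks are joined by a chain of blocks in which consecutive members have entries with a common prime factor. The \emph{dimension} $n$ of a system is the sum of the dimensions of its blocks, and its \emph{order} is $d=\lcm(m_i)$.
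\end{definition}

Note that $n\equiv|I|\bmod 2$. For the rest of this section we fix a resolvable system and a subdivision $\Sigma$. Let
\[
P_b=\Big\{\sum_{i\in I_b}x_i=0\Big\}\subset\PP^{|I_b|-1},\qquad P=\prod_bP_b .
\]
Then $\dim P=n$, and the divisors $H_i=\{x_i=0\}$ have normal crossings. We write $P_J$ for the locus where exactly the $x_i$ with $i\in J$ vanish, and $P^\circ=P_\emptyset$. Let $\pi:\bar X\to P$ be the normalization of the cyclic cover
\begin{equation}\label{eq:cover}
y^d=\prod_{i\in I}x_i^{d/m_i}
\end{equation}
in the total space of $\mo(1,\dots,1)$. The group scheme $\mu_d$ acts by multiplying $y$, and the inertia group along $H_i$ is $\mu_{m_i}$. These groups generate $\mu_d$, so $\bar X$ is geometrically irreducible.

Read as an affine equation, \eqref{eq:cover} has as its normalization the toric variety $V$ of $(\sigma,N)$, with $y$ corresponding to the character $A$. Let $\tilde V\to V$ be the resolution given by $\Sigma$. Let $W\subset\mathbb A^I$ be the product of the punctured affine cones over the $P_b$. The vectors $\mathbf 1_b=\sum_{i\in I_b}e_i$ belong to $N$. They define a torus $S$ which acts on $\tilde V$, and $W\to P$ is an $S$-torsor. We have $\bar X=(V\times_{\mathbb A^I}W)/S$, and we define
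\[
X=(\tilde V\times_{\mathbb A^I}W)/S .
\]

\begin{prop}\label{prop:cy}
The variety $X$ is a simply connected Calabi-Yau manifold of dimension $n$. It is defined over $\QQ$ together with its $\mu_d$-action, and $\mu_d$ acts faithfully on $H^{n,0}(X)$.
\end{prop}

\begin{proof}
The whole construction takes place over $\QQ$. A relatively ample toric divisor on $\tilde V$ descends to $X$, so $X$ is projective. Near a point of $P_J$ the $x_i$ with $i\in J$ are part of a coordinate system, and we can extract roots of the other $x_i$. Hence $X$ is locally the product of a ball and the toric variety of $(\Sigma|_{\sigma_J},N_J)$. In particular it is smooth.

Let $\Omega_b$ be a generator of $K_{P_b}(|I_b|-1)$. The form
\[
\omega=\frac{y}{\prod_i x_i}\bigwedge_b\Omega_b
\]
has degree $0$ in each block and has no zeros or poles over $P^\circ$. In the local model its order along the divisor belonging to a generator $v$ is $A(v)-1=0$. Thus $\omega$ trivializes $K_X$, and $\mu_d$ acts on it in the same way as on $y$.

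The singularities of $\bar X$ are rational, so $H^q(\mo_X)=H^q(P,\pi_*\mo_{\bar X})$. By \cite[\S3]{EV}, the sheaf $\pi_*\mo_{\bar X}$ is a sum of line bundles indexed by $t\in\ZZ/d$. The $t$-th summand has degree $-a_b(t)$ on $P_b$, where
\[
a_b(t)=\sum_{i\in I_b}\Big\langle\frac t{m_i}\Big\rangle
\]
and $\langle\,\cdot\,\rangle$ is the fractional part. It is acyclic unless each $a_b(t)$ equals $0$ or $|I_b|-1$. In the first case $t\equiv0\bmod m_i$ for all $i\in I_b$. In the second case the numbers $\langle -t/m_i\rangle$, $i\in I_b$, are non-zero and add up to $1$, which forces $t\equiv-1\bmod m_i$ for all $i\in I_b$. Two blocks with a common prime factor must fall into the same case. Hence only $t=0$ and $t=-1$ contribute, and they do so in degrees $0$ and $n$.

Finally, let $X^\circ\subset X$ be the preimage of $P^\circ$. The complement of hyperplanes in general position in a projective space of dimension at least $2$ has abelian fundamental group \cite{Hattori}. Therefore $\pi_1(P^\circ)=\ZZ^I/\sum\ZZ\mathbf 1_b$ and $\pi_1(X^\circ)=N/\sum\ZZ\mathbf 1_b$, and the latter group surjects onto $\pi_1(X)$. Any two divisors $H_i$, $H_j$ meet. So the generators of $\Sigma$ in $\sigma_{\{i,j\}}$ represent loops around divisors of $X$, and the lattice $N_{\{i,j\}}$ which they span has trivial image in $\pi_1(X)$. These lattices generate $N$. Indeed, they contain the vectors $m_ie_i$, and modulo these vectors $N$ is the kernel of the sum map $\bigoplus\frac1{m_i}\ZZ/\ZZ\to\QQ/\ZZ$. If $m_j$ has maximal $p$-adic valuation, then the $p$-primary part of this kernel is generated by elements supported on the pairs $\{i,j\}$.
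\end{proof}

For $t\in\ZZ/d$ we denote by $H^k(X)_t\subset H^k(X,\CC)$ the subspace on which $\zeta\in\mu_d$ acts as $\zeta^t$, and we put
\[
I_t=\{i\in I: m_i\mid t\}.
\]
The next proposition rests on an equivariant form of the orbifold computations of Vafa \cite{Vafa} and of Batyrev and Dais \cite{BD}.

\begin{prop}\label{prop:coh}
Let $t\in\ZZ/d$.
\begin{enumerate}
\item If $t$ is a unit, then $H^*(X)_t=H^*_c(X^\circ)_t$ is one-dimensional and lies in degree $n$.
\item We have $H^k(X)_t=0$ unless $k\equiv|I|-|I_t|\bmod2$.
\item Assume that there is an $i\in I_t$ such that $m_i$ is prime to all $m_j$ with $j\in I_t\setminus\{i\}$, and such that the block of $i$ is not contained in $I_t$. Then $H^*(X)_t=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a variety $Y$ with a $\mu_d$-action consider the weight polynomial
\[
w_t(Y)=\sum_{k,j}(-1)^k\dim\operatorname{Gr}^W_jH^k_c(Y)_t\;z^j .
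\]
It is additive in stratifications, and $w_t(X)=\sum_k\dim H^k(X)_t\,(-z)^k$.

Let $\bar X_J$ be the reduced preimage of $P_J$ in $\bar X$. Its preimage in $X$ has one stratum for each cone $\tau\in\Sigma$ whose relative interior lies in that of $\sigma_J$. This stratum is a torsor over $\bar X_J$ under a torus of dimension $|J|-\dim\tau$, and the torus commutes with $\mu_d$. Hence
\begin{equation}\label{eq:strata}
w_t(X)=\sum_Jc_J\,w_t(\bar X_J),\qquad c_J=\sum_\tau(z^2-1)^{|J|-\dim\tau}.
\end{equation}
The groups $\mu_{m_i}$, $i\in J$, act trivially on $\bar X_J$. So the strata over $P_J$ have no $t$-eigenspace unless $J\subset I_t$. For $J\subset I_t$ the space $H^*_c(\bar X_J)_t$ is the cohomology with compact support of the rank one local system on $P_J$ defined by $\prod_{i\notin J}x_i^{t/m_i}$. By the K\"unneth formula, $w_t(\bar X_J)$ is a product with one factor for each block.

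Fix a block, and put $k=|I_b\setminus I_t|$ and $l=|(I_b\cap I_t)\setminus J|$. If $k=0$, the factor is the weight polynomial of a (possibly empty) complement of hyperplanes, and so it is a polynomial in $z^2$. If $k>0$, then $k\ge2$, because $\sum_{I_b}t/m_i$ is an integer. We claim that in this case the factor equals
\begin{equation}\label{eq:factor}
f(l)=(-1)^l(-z)^{k-2}.
\end{equation}
For $l=0$ we are looking at an eigenspace in the cohomology of the Fermat hypersurface of degree $d$ and dimension $k-2$, for a character all of whose components are non-trivial. It is one-dimensional and lies in degree $k-2$ \cite[\S7]{Deligne}. For $l>0$ we allow the $l$ coordinates in question to vanish. The resulting union of strata is isomorphic to $\mathbb G_m^{k-1}\times\mathbb A^{l-1}$. The local system on it is non-trivial and hence has no cohomology. This gives $\sum_j\binom ljf(j)=0$, and \eqref{eq:factor} follows by induction.

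If $t$ is a unit, then $I_t=\emptyset$ and we obtain (1). For any $t$, all exponents of $z$ in \eqref{eq:strata} are congruent to $\sum_b|I_b\setminus I_t|$ modulo $2$, which gives (2).

In the situation of (3) let $J\subset I_t\setminus\{i\}$. The coprimality assumption implies $N_{J\cup\{i\}}=N_J\oplus\ZZ m_ie_i$. Hence $m_ie_i$ is the only generator in $\sigma_{J\cup\{i\}}$ outside $\sigma_J$. The subdivision of $\sigma_{J\cup\{i\}}$ is therefore the product of that of $\sigma_J$ with a ray, and $c_{J\cup\{i\}}=c_J$. On the other hand $w_t(\bar X_{J\cup\{i\}})=-w_t(\bar X_J)$ by \eqref{eq:factor}. So the terms of \eqref{eq:strata} cancel in pairs.
\end{proof}

\begin{lemma}\label{lem:alg}
The sum of the spaces $H^*(X)_t$ with $2t=0$ is spanned by algebraic cycles.
\end{lemma}

\begin{proof}
We argue as for linear varieties, cf.\ \cite{Totaro}. Say that a complex variety $Y$ has property $(*)$ if for every $k$ the lowest weight part $W_{-k}H_k^{BM}(Y,\QQ)$ of Borel-Moore homology is spanned by classes of subvarieties. For $Z\subset Y$ closed there is an exact sequence
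\[
W_{-k}H^{BM}_k(Z)\to W_{-k}H^{BM}_k(Y)\to W_{-k}H^{BM}_k(Y\setminus Z)\to0 .
\]
So $(*)$ passes to open subsets, and from the strata of a stratification to their union. It passes to images under finite maps. It also passes to torsors under tori, since these are open subsets of vector bundles.

Let $\mu\subset\mu_d$ be the subgroup of squares. The variety $X/\mu$ is stratified by torsors under tori over the varieties $\bar X_J/\mu$. The latter are \'etale covers of $P_J$ of degree at most $2$, which split after the substitution $x_i=\xi_i^2$. Hence their components are finite images of open subsets of products of smooth quadrics, and they satisfy $(*)$. So $X/\mu$ satisfies $(*)$. As it is projective with quotient singularities, its whole cohomology is algebraic. This cohomology is the sum in the statement.
\end{proof}

We now turn to arithmetic. Let $F=\QQ(\zeta_d)$, and let $T\subset H^n(X,\QQ)$ be the subspace whose complexification is the sum of the $H^n(X)_t$ with $t$ a unit. By Proposition~\ref{prop:coh} it is a line over $F$. For a prime $\mathfrak p\nmid d$ of $F$ with $d$-th power residue symbol $\chi_{\mathfrak p}$ put
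\[
\psi(\mathfrak p)=(-1)^n\sum_{x\in P^\circ(\FF_{\mathfrak p})}\ \prod_{i\in I}\chi_{\mathfrak p}(x_i)^{d/m_i}.
\]
This is a product of Jacobi sums, one for each block. By Weil's theorem \cite{Weil} it is a Gr\"ossencharakter of $F$, and the exponents of its infinity type are the numbers $\theta(t)=\sum_b(a_b(t)-1)$, $t\in(\ZZ/d)^*$. We write $\circeq$ for equality of all but finitely many Euler factors.

\begin{prop}\label{prop:mod}
We have $L(T,s)\circeq L(\psi,s)\circeq L(\Pi,s)$, where $\Pi$ is a cuspidal automorphic representation of $\mathrm{GL}_{\varphi(d)}$ over $\QQ$.
\end{prop}

\begin{proof}
The action of the group scheme $\mu_d$ is defined over $\QQ$. Hence $\operatorname{Gal}(\bar\QQ/\QQ)$ permutes the eigenlines in $T\otimes\bar\QQ_\ell$ transitively, with stabilizer $\operatorname{Gal}(\bar\QQ/F)$. So the representation is induced from any one of these lines. By Proposition~\ref{prop:coh}(1) and the trace formula for the cover $X^\circ\to P^\circ$, Frobenius at almost every $\mathfrak p$ acts on a suitably chosen line by $\psi(\mathfrak p)$. This gives the first equality.

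For a unit $t$ we have $\langle t/m_i\rangle\ge1/m_i$, so $\theta(t)=0$ holds exactly for $t=1$. Thus the $\varphi(d)$ conjugates of $\psi$ under $\operatorname{Gal}(F/\QQ)$ have distinct infinity types. By \cite[Ch.~3, Theorems 4.2 and 6.2]{AC}, automorphic induction exists for cyclic extensions of prime degree, and it takes a cuspidal representation which is not Galois invariant to a cuspidal one. We apply this along a tower of such extensions from $F$ down to $\QQ$. No intermediate representation is invariant, because the conjugates of $\psi$ are distinct. The result is $\Pi$.
\end{proof}

\begin{remark}
If we induce only to $\QQ(\zeta_d+\zeta_d^{-1})$, we obtain a Hilbert cusp form with complex multiplication by $F$, of weights $|n-2\theta(t)|+1$. It takes the place of the cusp form of weight $n+1$ in \cite{CH}.
\end{remark}

\section{Calabi-Yau manifolds with an automorphism of order $d$}
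\label{sec:main}

The following is our main result. The orders $3$ and $4$, which it omits, are those treated in \cite{CH}.

\begin{theorem}\label{thm:main}
Let $d\ge5$, and let $\lambda(d)$ be the sum of its prime factors, counted with multiplicity. For every odd $n\ge4\lambda(d)$ there is a simply connected Calabi-Yau manifold $X$ of dimension $n$, defined over $\QQ$, with an action of $\mu_d$ which is faithful on $H^{n,0}(X)$, such that
\[
b_n(X)=\varphi(d)\qquad\text{and}\qquad b_k(X)=0\quad\text{for all odd }k\ne n .
\]
Moreover $L(H^n(X),s)\circeq L(\psi,s)\circeq L(\Pi,s)$, where $\psi$ is a Gr\"ossencharakter of $\QQ(\zeta_d)$ given by Jacobi sums and $\Pi$ is a cuspidal automorphic representation of $\mathrm{GL}_{\varphi(d)}$ over $\QQ$.
\end{theorem}

The singularities which occur in the proof are dealt with in Proposition~\ref{prop:res} at the end of this section. We write $m^{[k]}$ for $k$ entries equal to $m$. To \emph{refine a block by a prime $r$} means to replace two copies of its largest entry $m$ by $(mr)^{[2r]}$. This preserves the sum of the reciprocals and the parity of the multiplicity of every entry, and it raises the dimension by $2(r-1)$. Applied to the families $(2,2)$ and $(2,4,4)$, the same operation also produces blocks.

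\begin{proof}
If $d$ is odd we replace it by $2d$, which does not change the field $\QQ(\zeta_d)$. We shall see that the additional factor $2$ does not affect the bound on $n$. Write $d=\prod r^{k_r}$. By Propositions \ref{prop:cy}, \ref{prop:coh}(1) and \ref{prop:mod} it suffices to find a resolvable system of order $d$ and dimension $n$ such that $H^*(X)_t$ has no odd part whenever $t$ is not a unit.

\smallskip
\emph{Powers of $2$.} Let $d=2^k$ with $k\ge3$. We refine $(2,4,4)$ by $2$ a total of $k-2$ times, which gives a block of dimension $2k-3$. Adding blocks $(4^{[4]})$ we reach every odd $n\ge2k-3$. The system is resolvable by Proposition~\ref{prop:res}. The entry $2$ occurs once, and every other entry occurs an even number of times. So $|I|$ is odd, and $|I_t|$ is odd for every even $t$. We conclude by Proposition~\ref{prop:coh}(2).

\smallskip
\emph{The system in the general case.} Now let $d$ have $s\ge1$ odd prime divisors, the smallest being $p$. If $s$ is even, we choose a second one and call it $q$. The remaining odd prime divisors will be called \emph{ordinary}; their number is even. We take the following blocks:
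\begin{enumerate}
\item[(a)] the block $(2,(2p)^{[p]})$;
\item[(b)] the block $(2,r,(2r)^{[r-2]})$ for every ordinary prime $r$;
\item[(c)] if $s$ is odd, the block $(p,(2p)^{[2p-2]})$; if $s$ is even, the block $(p^{[p-2]},q,(pq)^{[2q-p]})$, refined $k_q-1$ times by $q$;
\item[(d)] for every prime $r\ne q$ with $k_r\ge2$, the block obtained by refining $(2,2)$ by $r$, a total of $k_r$ times if $r$ is odd and $k_2-1$ times if $r=2$;
\item[(e)] any number of blocks $(p^{[a]},(2p)^{[2p-2a]})$ with $a$ even and $0\le a\le p-1$.
\end{enumerate}
In each case there are at least four entries, and the reciprocals add up to $1$. Every block shares one of the primes $2$, $p$ with the block (a). So we have a system of order $d$, and it is resolvable by Proposition~\ref{prop:res}.

\smallskip
\emph{The cohomology.} Let $\Gamma$ be the following tree on the set of prime divisors of $d$. The vertex $2$ is joined to $p$ and to every ordinary prime. If $s$ is even, $q$ is joined to $p$. We label each vertex by its prime and each edge by the product of its two ends. By inspection of (a)--(e), the entries of odd multiplicity are exactly these labels. For the entry $2$ this holds because the number of ordinary primes is even.

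For $t\in\ZZ/d$ let $\Gamma_t$ be the subgraph spanned by the primes dividing $t$. Then $|I_t|$ has the same parity as the total number of vertices and edges of $\Gamma_t$. As $\Gamma_t$ is a forest, we find
\[
|I_t|\equiv\#\{\text{connected components of }\Gamma_t\}\bmod 2 .
\]
Taking $t=0$ shows that $|I|$ is odd, and hence so is the dimension of the system.

Let $t$ be a non-unit, so that $\Gamma_t$ is not empty. If $\Gamma_t$ is connected, then $H^*(X)_t$ lies in even degrees by Proposition~\ref{prop:coh}(2). If $\Gamma_t$ is disconnected, there are two cases.

If $t$ is odd, then $\Gamma_t$ contains an ordinary prime $r$, since otherwise it would be contained in the vertex $p$ or in the edge $pq$. The entry $r$ occurs once, and all other entries divisible by $r$ are even and hence do not divide $t$. The block of $r$ contains the entry $2$, which does not divide $t$ either.

If $t$ is even, then $s$ is even, $q\mid t$ and $p\nmid t$, since all vertices other than $q$ are equal or adjacent to $2$. The entry $q$ occurs once, and all other entries divisible by $q$ are multiples of $p$. The block of $q$ contains the entry $p$.

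In both cases Proposition~\ref{prop:coh}(3) gives $H^*(X)_t=0$.

\smallskip
\emph{The dimension.} Let $n_0$ be the total dimension of the blocks (a)--(d); we have seen that it is odd. The dimensions of the blocks (e) are the even numbers from $p-1$ to $2p-2$. So every odd $n\ge n_0+p-1$ is attained. We distribute the sum $n_0+p-1$ over the primes. An ordinary prime contributes at most $r-2+2k_r(r-1)$. The prime $q$ contributes $2q-3+2(k_q-1)(q-1)$. The prime $p$ contributes at most $4p-5$ if $k_p=1$, and at most $4p-5+2k_p(p-1)$ otherwise. The prime $2$ contributes $2(k_2-1)$, which is zero if the original $d$ was odd. Thus each prime $r$ dividing the original $d$ contributes at most $4k_rr$, and $n_0+p-1\le4\lambda(d)$.
\end{proof}

\begin{examp}
The proof usually gives a smaller dimension than the stated bound. For $d=2^k$ we get $n=2k-3$ and $b_n=2^{(n+1)/2}$, so the middle cohomology is irreducible and of exponential size. The first member of this series is the mirror of the Fermat double octic. For $d=30$ the two blocks $(2,6,6,6)$ and $(3,5,15^{[7]})$ give a ninefold with $b_9=8$ and complex multiplication by $\QQ(\zeta_{15})$.
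\end{examp}

\begin{remark}
One might prefer to join all odd primes to the vertex $2$. If $4\nmid d$, however, every block has an even number of even entries, and so the vertex $2$ must have odd valency. This is the reason for the edge $pq$.
\end{remark}

\subsection{Resolution of the singularities}
\label{sec:res}

We shall use two standard facts on star subdivisions \cite[\S11.1]{CLS}. They preserve projectivity, and performing them successively at all rays of a fan makes the fan simplicial. The first lemma is the well-known chimney argument, see \cite{HPPS}.

\begin{lemma}\label{lem:chimney}
Let $\tau$ be a unimodular cone and $f$ an integral linear form which is non-negative on $\tau$. Successive star subdivision of the cone
\[
\{(u,c):u\in\tau,\ 0\le c\le f(u)\}
\]
at all points $(v,c)$, where $v$ is a generator of $\tau$ and $c\in\{0,1,\dots,f(v)\}$, gives a unimodular fan.
\end{lemma}

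\begin{proof}
We may assume $f|_\tau\neq0$. The resulting fan is simplicial, and its generators are the points $(v,c)$. A maximal cone has $\dim\tau+1$ generators, at least one over each $v$. So there are two over one $v$, and one over each of the others. The former two must be consecutive, and hence the cone is unimodular.
\end{proof}

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item Families with at most three entries are resolvable, and so are subfamilies of resolvable families.
\item If an entry of a resolvable family is repeated, the family stays resolvable.
\item Replacing $m_i$ by $m_i'=\gcd(m_i,\lcm_{j\ne i}m_j)$ does not affect resolvability.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With at most three entries, $\sigma\cap\{A=1\}$ is a lattice simplex of dimension at most $2$, and star subdivision at all its lattice points gives a unimodular triangulation. For a subfamily we restrict $\Sigma$ to a face.

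(2) After repeating $m_i$, the cone is $\{(u,c):u\in\sigma,\ 0\le c\le u_i\}$ with lattice $N\oplus\ZZ$, and $A$ depends only on $u$. We pull back $\Sigma$ and apply Lemma~\ref{lem:chimney}.

(3) For $u\in N$ the denominator of $u_i/m_i$ divides $m_i'$. So rescaling the $i$-th coordinate identifies the two lattices, the two cones and the two forms $A$.
\end{proof}

Put $N'=\{u\in\ZZ^I:2A(u)\in\ZZ\}$. We call $\mm$ \emph{half resolvable} if $\sigma$ has a projective subdivision which is unimodular with respect to $N'$ and whose generators satisfy $A=\frac12$ or $A=1$. Generators with $A=\frac12$ will be called \emph{short}.

If two short generators $v,v'$ span a cone, then star subdivision at $v+v'$ separates them, preserves unimodularity and creates no new short generator. This is the blow-up of \cite[Proposition 2.1]{CH}. We may therefore always assume that \emph{each cone has at most one short generator}.

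\begin{lemma}\label{lem:half}
\leavevmode
\begin{enumerate}
\item Half resolvable families are resolvable.
\item Consider finitely many half resolvable families such that no entry is divisible by $4$ and no odd prime divides entries of two different families. Then their union is half resolvable.
\item Let $\mm$ be half resolvable with exactly one even entry $2m$, where $m$ is odd. Then $\mm$ stays half resolvable when the entry $m$ is added.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The generators of a maximal cone form a basis of $N'$. Doubling the short one, if there is one, gives a basis of $N$ on which $A=1$.

(2) The values of $2A$ on the individual families have pairwise coprime denominators. Hence the lattice $N'$ of the union is the direct sum of the individual lattices, and we take the product of the fans.

(3) Let $U$ be the coordinate which belongs to the entry $2m$. The new cone is
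\[
\{(u,c):u\in\sigma,\ 0\le2c\le U(u)\},
\]
with lattice $N'\oplus\ZZ$ and with $A$ depending only on $u$. Let $\kappa$ be the function on $\sigma$ which is linear on the cones of the given fan, equals $1$ on the short generators and vanishes on the others. As all other entries are odd, we have $U\equiv2A\bmod2$ on $N'$. So $f=(U-\kappa)/2$ is integral and non-negative.

We pull back the fan and cut each cone along $c=f(u)$. This preserves projectivity, because the function $\max(0,c-f(u))$ is convex on each of the pulled back cones. Over a cone $\tau$ without short generator the cut has no effect. If $\tau$ has the short generator $v_0$, the upper piece is given by $0\le2(c-f(u))\le\kappa(u)$. It is unimodular, with generators $(2v_0,U(v_0))$ and $(v,f(v))$, where $v$ runs through the generators of $\tau$. Now we apply Lemma~\ref{lem:chimney} to the lower pieces, which leaves the upper pieces unchanged. All generators of the final fan satisfy $A\in\{\frac12,1\}$.
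\end{proof}

It remains to treat the edge $pq$.

\begin{lemma}\label{lem:path}
For distinct odd primes $p$ and $q$ the family $(2p,pq,q)$ is half resolvable.
\end{lemma}

\begin{proof}
The coordinates
\[
x=(u_2+pu_3)/q,\qquad y=u_3,\qquad h=2A(u)
\]
identify $N'$ with $\ZZ^3$; the inverse map is $u=(ph-2x,\ qx-py,\ y)$. The slice $h=2$ of $\sigma$ is the triangle with vertices $(0,0)$, $(p,0)$, $(p,q)$. Call a lattice point of this triangle \emph{even} if both its coordinates are even. The ray through an even point has a short generator, and every other lattice point is a primitive vector with $A=1$. Hence the cone over a lattice triangle with $k$ even vertices is unimodular if and only if the normalized area of the triangle is $2^{k-1}$. We shall reach this situation by star subdivisions.

First we subdivide at the even point $(p-1,0)$, and then at the points $(p,1),\dots,(p,q-1)$. This cuts the triangle $(p-1,0)$, $(p,0)$, $(p,q)$ into triangles of area $1$ with one even vertex.

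Next we subdivide the remaining triangle $(0,0)$, $(p-1,0)$, $(p,q)$ at all its even points. Each piece has at least two even vertices and contains no even point other than its vertices. A piece with three even vertices is twice an empty lattice triangle, so it has area $4$, as required.

Consider a piece with two even vertices. After a translation by an even vector and a transformation in $\mathrm{GL}_2(\ZZ)$, its vertices are $(0,0)$, $(2,0)$, $(a,b)$ with $b\ge1$. If $b\ge2$, it meets the line $y=2$ in the segment
\[
2a/b\le x\le2(a+b-2)/b ,
\]
which contains no even point. So none of the integers $a,a+1,\dots,a+b-2$ is divisible by $b$. This means $a\equiv1\bmod b$, which is also true for $b=1$. After a shear we have $a=1$. We subdivide at the interior points $(1,1),\dots,(1,b-1)$. This produces the triangle $(0,0)$, $(2,0)$, $(1,1)$, which has area $2$ and two even vertices, together with triangles of area $1$ with one even vertex.
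\end{proof}

\begin{prop}\label{prop:res}
Let $R$ be a finite set of odd primes. Every family whose entries are of the form $2^j$, $r$ or $2r^j$, with $r\in R$ and $j\ge1$, is resolvable. This remains true if, for one prime $p\in R$ and one odd prime $q\notin R$, we also allow the entries $q$ and $pq^j$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rules}(1) and (2) we may assume that the family consists of all allowed entries with $j\le k$, for some $k$, each taken once. If $k\ge2$, Lemma~\ref{lem:rules}(3) lowers the exponent of each entry with $j=k$ to $k-1$, and by (2) we may drop the resulting repetitions. So we may assume $k=1$.

The family is now the union of $(2)$, of pairs $(2r,r)$ and possibly of $(2p,pq,q,p)$, with no odd prime occurring in two of these. The families $(2)$ and $(2r)$ are half resolvable, since in each case the cone is a ray with a short generator. The family $(2p,pq,q)$ is half resolvable by Lemma~\ref{lem:path}. The claim follows from parts (3), (2) and (1) of Lemma~\ref{lem:half}, in this order.
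\end{proof}

\section{Orders with at most one odd prime divisor}
\label{sec:two}

The even cohomology of the manifolds of Theorem~\ref{thm:main} need not be algebraic. When few primes divide $d$ we can make all unwanted eigenspaces vanish or consist of algebraic classes, and then the parity of $n$ plays no role. Odd prime powers are covered by passing to $2d$.

\begin{theorem}\label{thm:two}
Let $d\ge8$ be an even number with at most one odd prime divisor. For every $n\ge d-2$ there is a simply connected Calabi-Yau manifold $X$ of dimension $n$, defined over $\QQ$, with an action of $\mu_d$ which is faithful on $H^{n,0}(X)$, such that $\dim T(X)=\varphi(d)$. The cohomology $H^*(X,\QQ)$ is the direct sum of $T(X)$ and the span of the algebraic cycles.

Moreover $L(T(X),s)\circeq L(\psi,s)\circeq L(\Pi,s)$, with $\psi$ and $\Pi$ as in Proposition~\ref{prop:mod}.
\end{theorem}

\begin{proof}
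As the first block we take $(2,d^{[d/2]})$ if $d$ is a power of $2$, and $(2,p,d^{[d/2-d/p]})$ if $d$ has the odd prime divisor $p$. Its dimension lies between $2$ and $d/2-1$. We add blocks
\begin{equation}\label{eq:pad}
((d/2)^{[a]},d^{[d-2a]}),\qquad 0\le a\le d/2-1 .
\end{equation}
Their dimensions are the integers from $d/2-1$ to $d-2$. So we obtain a system of order $d$ in every dimension $n\ge d-2$.

If $d$ is a power of $2$, the system is resolvable by Proposition~\ref{prop:res}. Otherwise it suffices, by Lemma~\ref{lem:rules}, to consider the family $(2,p,d/2,d)$. If $4\mid d$, the same lemma allows us to replace $d$ by $d/2$ and to drop the repetition, which leaves three entries. Now let $d=2p^k$. After rescaling the first coordinate, the family $(2p^k,p)$ has the same lattice $N'$ as $(2p,p)$, so it is half resolvable. By Lemma~\ref{lem:half} we may add first $p^k$ and then $2$, and the resulting family is resolvable.

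Let $t$ be a non-unit with $2t\ne0$. Then $1<\gcd(t,d)<d/2$, so $I_t$ is non-empty and consists of one or both of the entries $2$, $p$ of the first block. This block also contains the entry $d$. Hence $H^*(X)_t=0$ by Proposition~\ref{prop:coh}(3). The eigenspaces with $2t=0$ are algebraic by Lemma~\ref{lem:alg}, and they are orthogonal to $T$. The Hodge classes in $T$ form an $F$-subspace, which is zero because $T$ is a line over $F$ and $H^{n,0}(X)\subset T\otimes\CC$. Thus $T=T(X)$, and Propositions \ref{prop:cy} and \ref{prop:mod} complete the proof.
\end{proof}

\begin{remark}\label{rem:open}
For an arbitrary even $d\ge8$ we can combine the blocks \eqref{eq:pad} with one block $(r,d^{[d-d/r]})$ for each prime $r\mid d$. Let $\Sigma$ be obtained by star subdivision at all points of $N\cap\sigma$ with $A=1$. Then $X$ has Gorenstein terminal quotient singularities. The cohomological arguments above apply unchanged, so for all large $n$ the conclusions of Theorem~\ref{thm:two} hold except for smoothness.

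These systems are not resolvable in general. For the subfamily $(2,3,5,30)$ the vector $(1,2,4,1)$ satisfies $A=2$, but it is not a sum of two vectors of $N\cap\sigma$ with $A=1$. Indeed, one summand would have last coordinate $0$, and would therefore be $2e_1$, $3e_2$ or $5e_3$. We do not know whether smooth examples of even dimension exist for every $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton Univ. Press, 1989.

\bibitem{BD} V.~Batyrev and D.~Dais, \emph{Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry}, Topology 35 (1996), 901--929.

\bibitem{Burek} D.~Burek, \emph{Higher dimensional Calabi-Yau manifolds of Kummer type}, Math. Nachr. 293 (2020), arXiv:1810.11084.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

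\bibitem{CH} S.~Cynk and K.~Hulek, \emph{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. 50 (2007), 486--503, arXiv:math/0509424.

\bibitem{CS} S.~Cynk and M.~Sch\"utt, \emph{Generalised Kummer constructions and Weil restrictions}, J. Number Theory 129 (2009), 1965--1975.

\bibitem{Deligne} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FL} L.~Flapan and J.~Lang, \emph{Chow motives associated to certain algebraic Hecke characters}, Trans. Amer. Math. Soc. Ser. B 5 (2018), arXiv:1708.03145.

\bibitem{GLY} Y.~Goto, R.~Livn\'e and N.~Yui, \emph{Automorphy of Calabi-Yau threefolds of Borcea-Voisin type over $\QQ$}, Commun. Number Theory Phys. 7 (2013), 581--670.

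\bibitem{GMP} B.~Greene, D.~Morrison and M.~Plesser, \emph{Mirror manifolds in higher dimension}, Comm. Math. Phys. 173 (1995), 559--597.

\bibitem{GP} B.~Greene and M.~Plesser, \emph{Duality in Calabi-Yau moduli space}, Nuclear Phys. B 338 (1990), 15--37.

\bibitem{HPPS} C.~Haase, A.~Paffenholz, L.~Piechnik and F.~Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. 270 (2021), arXiv:1405.1687.

\bibitem{Hattori} A.~Hattori, \emph{Topology of $\CC^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 205--219.

\bibitem{Kondo} S.~Kond\=o, \emph{Automorphisms of algebraic $K3$ surfaces which act trivially on Picard groups}, J. Math. Soc. Japan 44 (1992), 75--98.

\bibitem{LSY} R.~Livn\'e, M.~Sch\"utt and N.~Yui, \emph{The modularity of $K3$ surfaces with non-symplectic group actions}, Math. Ann. 348 (2010), 333--355.

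\bibitem{Totaro} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014), e17.

\bibitem{Vafa} C.~Vafa, \emph{String vacua and orbifoldized LG models}, Modern Phys. Lett. A 4 (1989), 1169--1185.

\bibitem{Weil} A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. 73 (1952), 487--495.

\end{thebibliography}
\end{document}
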